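\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathsf{Br}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Linf}{\Lambda\mathsf{Lie}_\infty}
\newcommand{\Tw}{\mathrm{Tw}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
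\newcommand{\ga}{\gamma}

\title{Operadic twisting and the rigidity of solutions of Deligne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgushev and Willwacher proved that a solution $\Ger_\infty\to\Br$ of Deligne's conjecture is homotopic to one that is compatible with twisting. We show that no homotopy is needed. Once the Lie bracket is normalized, every solution, and every homotopy between solutions, is a morphism of $\mathrm{Tw}$-coalgebras. This follows from a necessary and sufficient criterion for automatic compatibility with twisting. We also show that a normalized solution is determined by its restriction to $\Com_\infty$, and that every morphism $\Com_\infty\to\Br$ with non-zero product is such a restriction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisting by a Maurer--Cartan element is one of the basic operations of deformation theory. A familiar instance is the Hochschild cochain complex $C^\bullet(A)$ of an $A_\infty$-algebra $A$. A Maurer--Cartan element $\alpha$ of $C^\bullet(A)$ defines a new $A_\infty$-algebra $A^\alpha$, and twisting the differential of $C^\bullet(A)$ by $\alpha$ produces $C^\bullet(A^\alpha)$. One would like to know whether the higher operations on Hochschild cochains behave in the same way.

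Dolgushev and Willwacher \cite{DW} gave this question a precise form. They showed that the twisting functor $\mathrm{Tw}$ of \cite{grt} is a comonad on the category of dg operads under $\Linf$. Algebras over a $\mathrm{Tw}$-coalgebra can be twisted, and morphisms of $\mathrm{Tw}$-coalgebras respect this procedure. Two examples of $\mathrm{Tw}$-coalgebras are the operad $\Ger_\infty$ of homotopy Gerstenhaber algebras and the braces operad $\Br$, which acts on $C^\bullet(A)$. As in \cite{DW}, a \emph{solution of Deligne's conjecture} is a quasi-isomorphism of dg operads
\begin{equation}\label{F}
F:\Ger_\infty\to\Br .
\end{equation}
The main theorem of \cite{DW} replaces a solution $F$ by a homotopic solution $F'$ which is a morphism of $\mathrm{Tw}$-coalgebras. The result is recorded in this form in the monograph \cite[Chapter 6]{DSV}, and we know of no later strengthening.

Any morphism \eqref{F} sends the binary bracket of $\Ger_\infty$ to $\lambda$ times the Gerstenhaber bracket, for some scalar $\lambda$. We call $F$ \emph{normalized} if $\lambda=1$. The scalar $\lambda$ is a homotopy invariant, and it equals $1$ for a morphism of $\mathrm{Tw}$-coalgebras. So normalization is necessary in \cite[Theorem 1.1]{DW}, where it is implicit and enters through \cite[Proposition 10.3]{DW}. Every solution becomes normalized after rescaling the bracket of $\Ger_\infty$.

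Our main result says that $\lambda$ is the only obstruction, even to strict compatibility.

\begin{thm}\label{thm:main}
Let $F:\Ger_\infty\to\Br$ be a normalized morphism of dg operads. Then
\begin{itemize}
\item $F$ itself is a morphism of $\mathrm{Tw}$-coalgebras, and
\item so is every homotopy or higher homotopy $\Ger_\infty\to\Br\otimes\Omega^\bullet(\Delta^m)$ which restricts to $F$ at a vertex of the simplex.
\end{itemize}
In particular, the morphism $F'$ of \cite[Theorem 1.1]{DW} coincides with $F$.
\end{thm}

Here $\Omega^\bullet(\Delta^m)$ is the algebra of polynomial differential forms on the $m$-simplex. We do not assume that $F$ is a quasi-isomorphism, and the proof does not use the formality of $\Br$.

Theorem \ref{thm:main} has the following consequence for Hochschild cochains. Suppose that $C^\bullet(A)$ carries a complete descending filtration and that $\alpha\in\mathcal F_1C^\bullet(A)$ is a Maurer--Cartan element. Let $F_A$ be the $\Ger_\infty$-structure on $C^\bullet(A)$ defined by $F$, and let $F_A^\alpha$ be its twist by $\alpha$. In \cite[Corollary 1.2]{DW} the structures $F_A^\alpha$ and $F_{A^\alpha}$ are shown to be homotopic.

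\begin{corollary}\label{cor:main}
For every normalized solution $F$ we have $F_{A^\alpha}=F_A^\alpha$.
\end{corollary}

Theorem \ref{thm:main} expresses the homotopy commutative products of a solution through its other operations. Our second result goes in the opposite direction. Let $\Com_\infty\subset\Ger_\infty$ be the suboperad which governs homotopy commutative algebras.

\begin{thm}\label{thm:Com}
Let $\vf:\Com_\infty\to\Br$ be a morphism of dg operads which does not vanish on the binary product. Then $\vf$ has exactly one extension to a normalized morphism $\Ger_\infty\to\Br$. This extension is a quasi-isomorphism of $\mathrm{Tw}$-coalgebras. Two such extensions are homotopic if and only if their restrictions to $\Com_\infty$ are homotopic.
\end{thm}

We deduce Theorem \ref{thm:main} from a general criterion, Theorem \ref{thm:general}. Its hypothesis is that the bracket is not a right zero divisor in the lowest cohomology of the target. The same condition, imposed in all degrees, was introduced by Laplante-Anfossi, Petr and Shende \cite{LPS}, who proved that a $\mathrm{Tw}$-coalgebra satisfying it is a homotopy fixed point of $\mathrm{Tw}$. For Theorem \ref{thm:Com} we borrow a method from Willwacher \cite{grt}, who studied homotopy derivations of $\Ger_\infty$ by restricting to $\Com_\infty$ and passing to Tamarkin's model \cite{Tamarkin} of $\Ger$. Those results concern cohomology classes of derivations, while Theorem \ref{thm:Com} concerns the morphisms themselves.

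\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:general} contains the general criterion. There we also remove one of the two fixed point hypotheses from \cite[Theorem 10.1]{DW} and show that the other is necessary. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:Com} in Section \ref{sec:Com}.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{DW}. The ground field $\bbK$ has characteristic zero, and differentials, denoted by $\pa$, have degree $1$. To avoid writing permutations, we often index the inputs of an operation by a finite set.

\subsection{Coalgebras over the comonad $\mathrm{Tw}$}
Let $\cO$ be a dg operad under $\Linf$. We denote by $\ell\in\cO(2)$ the image of the binary bracket. It is a symmetric cocycle of degree $-1$. For $x\in\cO(I)$ and $b\notin I$ we set
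\begin{equation}\label{ad}
\ad_b\,x=\ell(b,*)\circ_* x-(-1)^{|x|}\sum_{i\in I}x\circ_i\ell(b,i)\ \in\ \cO(I\sqcup\{b\}).
\end{equation}
Morphisms under $\Linf$ commute with $\ad_b$.

A vector $f\in\Tw\cO(n)$ is a sequence of components $f_r\in\cO(r+n)^{S_r}$, $r\ge0$, with $|f_r|=|f|-2r$. The counit is $\eta(f)=f_0$, and the comultiplication is $\mD(f)_{r,s}=f_{r+s}$. Let us call the extra input of $f_1$ by the name $a$. The formulas of \cite[Section 3]{DW} for insertions and for the differential give
\begin{equation}\label{first}
(f\circ_i g)_1=f_1\circ_i g_0+f_0\circ_i g_1,\qquad (\pa f)_1=\pa f_1+\ad_a f_0 .
\end{equation}

Let $c:\cO\to\Tw\cO$ be a $\mathrm{Tw}$-coalgebra structure. For $x\in\cO(I)$ put
\[
D_ax=c(x)_1\in\cO(I\sqcup\{a\}).
\]
This is an equivariant operation of degree $-2$. We write $D$ when the name of the new input does not matter.

\begin{lemma}\label{lem:D}
We have
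\begin{align}
D_a(x\circ_i y)&=(D_ax)\circ_i y+x\circ_i D_ay,\label{Leibniz}\\
D_a\pa x&=\pa D_ax+\ad_a x,\label{Cartan}
\end{align}
and $c(x)_r=D^rx$. A morphism $F$ under $\Linf$ between $\mathrm{Tw}$-coalgebras is a morphism of $\mathrm{Tw}$-coalgebras if and only if $FD=DF$.
\end{lemma}

\begin{proof}
The counit axiom gives $c(x)_0=x$. Since $c$ is a morphism of dg operads, \eqref{first} gives \eqref{Leibniz} and \eqref{Cartan}. Coassociativity gives $c(x)_{r+1}=c(c(x)_r)_1$, so $c(x)_r=D^rx$. The last claim follows.
\end{proof}

In the cofree coalgebra $\Tw\cO$ we have $(Df)_r=f_{r+1}$. A complete description of $\mathrm{Tw}$-coalgebras can be found in \cite{LPS}, but we will not need it.

\subsection{The excess}
The \emph{excess} of a homogeneous vector $x\in\cO(n)$ is
\[
e(x)=|x|+n-1 .
\]
It is additive under insertions. The differential raises it by $1$, and $D$ lowers it by $1$. The $n$-ary generator of $\Linf$ has excess $2-n$. Thus $e(\ell)=0$, and the higher brackets have negative excess.

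\begin{defi}
A dg operad $\cO$ is \emph{low} if $\cO(0)=0$, $\cO(1)=\bbK$, and the graded operad $\cO$ is generated by vectors of excess at most $1$.
\end{defi}

\subsection{The operads $\Ger_\infty$ and $\Br$}\label{sec:GerBr}
The generators of $\Ger_\infty=\mathrm{Cobar}(\Ger^\vee)$ are dual to the basis monomials of $\Lambda^{-2}\Ger(n)$, $n\ge2$. A monomial which is a product of $k$ Lie words has degree $n+k-2$. The corresponding generator has degree $3-n-k$, and so has excess $2-k$. Hence \emph{$\Ger_\infty$ is low}. The generators with $k=1$ generate $\Com_\infty$, and those with $k=n$ generate $\Linf$. The operad $\Ger_\infty$ is a $\mathrm{Tw}$-coalgebra by \cite[Theorem 4.12]{DW}.

The space $\BT(n)$ is spanned by planar rooted trees whose non-root vertices are labeled by $1,\dots,n$. The insertion $T\circ_iT'$ replaces vertex $i$ of $T$ by $T'$. It sums, with signs, over all ways of reattaching the children of $i$ to $T'$ which preserve their planar order. Let $T_{12}\in\BT(2)$ be the tree in which $2$ is the child of $1$, and let $T_{21}$ be its transpose. Then $\ell=T_{12}+T_{21}$.

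In $\Tw\BT$ the trees may also have unlabeled \emph{neutral} vertices. The suboperad $\Br$ is spanned by the trees whose neutral vertices have at least two children. A tree with $n$ labeled and $\nu$ neutral vertices has degree $\nu+1-n$. So \emph{the excess of a tree is the number of its neutral vertices}, and the part of $\Br$ of excess $0$ is $\BT$.

The space $\Br(2)$ is spanned by $T_{12}$, $T_{21}$ and two trees $T_\cup$, $T_\cup^{\mathrm{opp}}$ of degree $0$. Its symmetric part is spanned by $\ell$ and $m=\frac12(T_\cup+T_\cup^{\mathrm{opp}})$. We will use the following known facts.
\begin{itemize}
\item[{\bf B1}] $\Br$ is a $\mathrm{Tw}$-subcoalgebra of $\Tw\BT$, and the inclusion is a quasi-isomorphism \cite[Section 9]{DW}.
\item[{\bf B2}] The classes of $m$ and $\ell$ define an isomorphism of operads $\Ger\cong H^\bullet(\Br)$ \cite[Theorem 1.1]{DW2}.
\item[{\bf B3}] There exists a quasi-isomorphism $\Ger_\infty\to\Br$ (\cite{KS}, \cite{Tamarkin}; see \cite[Section 9.3]{DW}).
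\end{itemize}
Facts {\bf B2} and {\bf B3} are needed only in Section \ref{sec:Com}.

\section{Morphisms which are automatically compatible with twisting}\label{sec:general}

\subsection{Strict compatibility}

\begin{thm}\label{thm:general}
Let $\cR$ be a $\mathrm{Tw}$-coalgebra without non-zero vectors of negative excess. The following conditions are equivalent.
\begin{itemize}
\item[(a)] If $n\ge3$ and $u\in\cR(n)$ is a cocycle of excess $0$ with $u\circ_1\ell=0$, then $u=0$.
\item[(b)] For every low $\mathrm{Tw}$-coalgebra $\cO$, every morphism $\cO\to\cR$ under $\Linf$ is a morphism of $\mathrm{Tw}$-coalgebras.
\end{itemize}
\end{thm}

\begin{proof}
We first note that
\begin{equation}\label{inv}
\ad_b\,u=0\quad\text{for every cocycle $u\in\cR$ of excess $0$.}
\end{equation}
Indeed, $D_bu$ has negative excess and so vanishes. Now apply \eqref{Cartan}.

Assume (a), and let $F:\cO\to\cR$ be as in (b). By Lemma \ref{lem:D} we have to show that
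\[
E_a=D_aF-FD_a
\]
vanishes. The operation $E$ has three properties.
\begin{itemize}
\item By \eqref{Leibniz}, $E_a(x\circ_iy)=(E_ax)\circ_iFy+Fx\circ_iE_ay$. So its kernel is a suboperad.
\item It commutes with $\pa$, by \eqref{Cartan} and because $F$ commutes with $\ad_a$.
\item It lowers the excess by $1$. So it vanishes on all vectors of excess $\le0$, and in particular on $\ell$.
\end{itemize}

Choose homogeneous generators of $\cO$ of arity $\ge2$ and excess $\le1$. We prove that $E$ vanishes on $\cO(n)$ by induction on $n$. This is clear for $n\le1$. Let $n\ge2$. A composite of two or more generators which has arity $n$ involves only generators of arity $<n$, so $E$ kills it. It remains to show that $u=E_ax$ is zero for a generator $x\in\cO(I)$ with $|I|=n$ and $e(x)=1$.

The vector $\pa x$ has excess $2$. Hence it is a linear combination of composites of two or more generators, all of arity $<n$. It follows that $\pa u=E_a\pa x=0$. Thus $u$ is a cocycle of excess $0$ and arity $n+1\ge3$.

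By \eqref{Leibniz}, $D_b\pa x$ is obtained from these composites by replacing one generator $g$ at a time by $D_bg$. The operation $E$ kills $D_bg$, since $e(D_bg)\le0$. It kills the other generators by the inductive hypothesis. Therefore $E_aD_b\pa x=0$. We also have $E_aD_bx=0$, since $e(D_bx)=0$. Now \eqref{Cartan} gives
\[
E_a(\ad_bx)=E_aD_b\pa x-\pa E_aD_bx=0 .
\]
On the other hand, $E\ell=0$ and $|u|=|x|-2$, so \eqref{ad} gives
\begin{align*}
E_a(\ad_bx)&=\ell(b,*)\circ_*u-(-1)^{|u|}\sum_{i\in I}u\circ_i\ell(b,i)\\
&=\ad_bu+(-1)^{|u|}\,u\circ_a\ell(b,a).
\end{align*}
By \eqref{inv} we conclude that $u\circ_a\ell=0$. Hence $u=0$ by (a), and (b) follows.

Conversely, suppose that $u\in\cR(n)$, $n\ge3$, is a non-zero cocycle of excess $0$ with $u\circ_1\ell=0$. Let $x\in\Tw\cR(n-1)$ be the vector with $x_1=u$ and $x_r=0$ for $r\ne1$. Here the first input of $u$ is the extra one. The vector $x$ has excess $1$.

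The higher brackets vanish in $\cR$, because they have negative excess. By the formula for the differential in \cite[Section 3]{DW}, the only possible components of $\pa x$ are therefore $(\pa x)_1=\pa u$ and $(\pa x)_2$. The latter is a linear combination of $u\circ_1\ell$ and of relabelings of $\ad_bu$. By \eqref{inv} we get $\pa x=0$.

Let $\cO\subset\Tw\cR$ be the suboperad generated by the cocycles $c(\ell)$, $c(u)$ and $x$. It is low, and it contains the image of $\Linf$. We have $c(\ell)=(\ell,0,0,\dots)$ and $c(u)=(u,0,0,\dots)$. Hence $D$ kills these two generators, and $Dx=c(u)$. Thus $\cO$ is closed under $D$, and by Lemma \ref{lem:D} it is a $\mathrm{Tw}$-subcoalgebra of $\Tw\cR$. The counit restricts to a morphism $\eta:\cO\to\cR$ under $\Linf$, and
\[
\eta Dx=u\neq0=D\eta x .
\]
So (b) fails.
\end{proof}

\begin{remark}
Some hypothesis on $\cO$ is needed, even for $\cR=\Br$. The counit $\Tw\Br\to\Br$ is a quasi-isomorphism under $\Linf$ \cite[Section 9.3]{DW}. It does not commute with $D$, as one sees on any vector $f$ with $f_0=0\ne f_1$.
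\end{remark}

\subsection{Compatibility up to homotopy}
For an arbitrary source one can therefore only ask for compatibility up to homotopy. Let $\Ho$ be the localization of the category of dg operads under $\Linf$ at the quasi-isomorphisms. The functor $\mathrm{Tw}$ preserves quasi-isomorphisms \cite[Theorem 5.1]{DW}, so it descends to $\Ho$. Recall that $\cO$ is a \emph{homotopy fixed point} if $\eta_\cO$ is a quasi-isomorphism.

In \cite[Theorem 10.1]{DW} both the source and the target are assumed to be homotopy fixed points. The next proposition gives the exact hypothesis. Its first half shortens the argument of \cite{DW}, and its second half is the usual characterization of idempotent comonads.

\begin{prop}\label{prop:homotopy}
For a dg operad $\cP$ under $\Linf$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Tw\cP$ is a homotopy fixed point.
\item[(b)] For every $\mathrm{Tw}$-coalgebra $\cO$, every morphism $F:\cO\to\Tw\cP$ under $\Linf$ is equal in $\Ho$ to a morphism of $\mathrm{Tw}$-coalgebras.
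\end{itemize}
\end{prop}

\begin{proof}
Assume (a). The morphisms $\eta_{\Tw\cP}$ and $\Tw\eta_\cP$ are left inverses of $\mD_\cP$, and the first is invertible in $\Ho$. So they are equal in $\Ho$. By naturality of $\eta$ we have $F=\eta_{\Tw\cP}\circ\Tw F\circ c$. Hence $F$ is equal in $\Ho$ to $\Tw(\eta_\cP F)\circ c$, which is a morphism of $\mathrm{Tw}$-coalgebras.

Assume (b), and apply it to $\cO=\Tw\Tw\cP$ and $F=\eta_{\Tw\cP}$. Any morphism of coalgebras $G:\cO\to\Tw\cP$ satisfies $G=\Tw(\eta_\cP G)\circ\mD_{\Tw\cP}$. So in $\Ho$ we have
\[
\eta_{\Tw\cP}=\Tw\eta_\cP\circ\Tw\eta_{\Tw\cP}\circ\mD_{\Tw\cP}=\Tw\eta_\cP .
\]
Using this equality twice, together with naturality of $\mD$, we obtain in $\Ho$
\[
\mD_\cP\circ\eta_{\Tw\cP}=\Tw\Tw\eta_\cP\circ\mD_{\Tw\cP}=\Tw\eta_{\Tw\cP}\circ\mD_{\Tw\cP}=\id .
\]
Since also $\eta_{\Tw\cP}\circ\mD_\cP=\id$, the morphism $\eta_{\Tw\cP}$ is a quasi-isomorphism.
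\end{proof}

\section{Every normalized solution of Deligne's conjecture is compatible with twisting}\label{sec:main}

We need one combinatorial fact. A similar use of a leftmost leaf occurs in \cite[Appendix E]{DW}.

\begin{lemma}\label{lem:leaf}
For every $n\ge1$ the map $\BT(n)\to\BT(n+1)$, $u\mapsto u\circ_1\ell$, is injective.
\end{lemma}

\begin{proof}
Call a tree in $\BT(n+1)$ \emph{special} if vertex $2$ is a leaf and is the leftmost child of vertex $1$. Let $T$ be a tree in $\BT(n)$. No term of $T\circ_1T_{21}$ is special, since in these terms vertex $2$ has the child $1$. Exactly one term $T^+$ of $T\circ_1T_{12}$ is special. It is the term in which all children of the old vertex are attached to vertex $1$, to the right of vertex $2$. We recover $T$ from $T^+$ by deleting vertex $2$ and relabeling. Hence the coefficient of $T^+$ in $u\circ_1\ell$ is, up to sign, the coefficient of $T$ in $u$.
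\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Put $\Omega=\Omega^\bullet(\Delta^m)$, $m\ge0$. The dg operad $\cR=\Br\otimes\Omega$ is a $\mathrm{Tw}$-coalgebra, with the structure map of $\Br$ extended $\Omega$-linearly. It has no vectors of negative excess, and its part of excess $0$ is $\BT\otimes\Omega^0$. By Lemma \ref{lem:leaf} it satisfies condition (a) of Theorem \ref{thm:general}.

Let $H:\Ger_\infty\to\cR$ be a morphism of dg operads which restricts to $F$ at a vertex. By degree and symmetry, $H(\ell)=\ell\otimes f$ with $f\in\Omega^0$. Since $\ell$ is a cocycle, $f$ is constant, and $f=1$ because $F$ is normalized. The higher brackets have negative excess, so $H$ kills them. Thus $H$ is a morphism under $\Linf$. Since $\Ger_\infty$ is low, Theorem \ref{thm:general} shows that $H$ is a morphism of $\mathrm{Tw}$-coalgebras. The case $m=0$ is the statement about $F$.

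Finally, let us view $F$ as a morphism of coalgebras $\Ger_\infty\to\Tw\BT$, using {\bf B1}. The morphism constructed in \cite{DW} is
\begin{equation}\label{Fprime}
F'=\Tw(\eta_{\BT}F)\circ c=\Tw\eta_{\BT}\circ\mD_{\BT}\circ F=F .
\end{equation}
This proves Theorem \ref{thm:main}.

By \cite[Corollary 1.2]{DW}, the equality $F_{A^\alpha}=F^\alpha_A$ holds whenever $F$ is a morphism of $\mathrm{Tw}$-coalgebras. Corollary \ref{cor:main} follows. \qed

\subsection{Two further consequences}

\begin{corollary}
Composition with $\eta_{\BT}$ is a bijection from the normalized morphisms $\Ger_\infty\to\Br$ to the morphisms $\Ger_\infty\to\BT$ under $\Linf$.
\end{corollary}

\begin{proof}
Injectivity follows from \eqref{Fprime}. Given $f:\Ger_\infty\to\BT$ under $\Linf$, put $G=\Tw f\circ c$, so that $\eta_{\BT}G=f$. We must check that $G$ lands in $\Br$. The complex $\Tw\BT(n)/\Br(n)$ is acyclic by {\bf B1}, and it has no vectors of excess $\le0$. So it has no non-zero cocycles of excess $\le1$. If $x$ is a generator of $\Ger_\infty$, then $G(\pa x)\in\Br$ by induction on the arity. Hence $G(x)$ is a cocycle of excess $\le1$ in the quotient, and $G(x)\in\Br$.
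\end{proof}

\begin{corollary}
The dg operad $\Br$, with its standard map from $\Linf$, has exactly one $\mathrm{Tw}$-coalgebra structure. Every endomorphism of $\Br$ which fixes $\ell$ preserves it.
\end{corollary}

\begin{proof}
Up to sign, every tree in $\Br$ is obtained from corollas by repeated insertion at leaves. A corolla has at most one neutral vertex, so $\Br$ is low. Apply Theorem \ref{thm:general} with the standard structure on the target and an arbitrary structure on the source.
\end{proof}

\section{A normalized solution is determined by its commutative part}\label{sec:Com}

For a dg operad $Q$ consider the convolution Lie algebra
\[
\mh(Q)=\prod_{n\ge2}\big(Q(n)\otimes\Lambda^{-2}\Ger(n)\big)^{S_n}.
\]
Its Maurer--Cartan elements are the morphisms $\Ger_\infty\to Q$. Homotopy of morphisms corresponds to gauge equivalence \cite[Section 5]{notes}.

Let $\mh_k(Q)$ be the part in which the second factor is a product of $k$ Lie words. Then $[\mh_k,\mh_l]\subset\mh_{k+l-1}$, and the Maurer--Cartan elements of $\mh_1(Q)$ are the morphisms $\Com_\infty\to Q$. A vector $x\otimes w\in\mh_k(Q)$ of arity $n$ has degree
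\begin{equation}\label{degree}
|x|+n+k-2=e(x)+k-1 .
\end{equation}
The bracket of vectors of arities $n$ and $n'$ has arity $n+n'-1$. In this section $y_n$ denotes the component of arity $n$ of a vector $y\in\mh(Q)$.

Let $\mu\in\mh_1(\Ger)$ be the Maurer--Cartan element of $\Com_\infty\to\Com\to\Ger$, and put $K_k=(\mh_k(\Ger),[\mu,\cdot\,])$. This differential raises the arity by $1$, so the cohomology is graded by arity.

\begin{prop}\label{prop:vanish}
The following vanishing statements hold.
\begin{itemize}
\item[(i)] $H^1(K_1)$ vanishes in arity $3$.
\item[(ii)] $H^1(K_2)$ vanishes in all arities $\ge3$.
\item[(iii)] $H^2(K_2)$ vanishes in all arities $\ge5$.
\item[(iv)] $H^2(K_3)=0$.
\end{itemize}
\end{prop}

We prove this in Section \ref{sec:vanish}, after deriving Theorem \ref{thm:Com} from it.

Write $\mh_k=\mh_k(\Br)$. By \eqref{degree}, $\mh_k$ lies in degrees $\ge k-1$. View $\vf$ as a Maurer--Cartan element of $\mh_1$ and put $\pa_\vf=\pa+[\vf,\cdot\,]$. The morphism $\vf$ sends the binary product to a non-zero multiple of $m$. So by {\bf B2} we have $H^\bullet(\mh_k,\pa)=\mh_k(\Ger)$, and $[\vf_2,\cdot\,]$ induces on it a non-zero multiple of $[\mu,\cdot\,]$.

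\begin{lemma}\label{lem:filtered}
Let $y\in\mh_k$ be a $\pa_\vf$-cocycle of degree $d$ supported in arities $\ge N$. Suppose that $H^d(K_k)$ vanishes in all arities $\ge N$. Then $y=\pa_\vf z$ for some $z\in\mh_k$ supported in arities $\ge N-1$. If $d=k-1$, then $y=0$.
\end{lemma}

\begin{proof}
We have $\pa y_N=0$ and $[\vf_2,y_N]=-\pa y_{N+1}$. So the $\pa$-cohomology class of $y_N$ is a cocycle of $K_k$, and hence a coboundary. This means that $y_N=[\vf_2,z']+\pa z''$, where $z'$ is a $\pa$-cocycle of arity $N-1$ and $z''$ has arity $N$. Then $y-\pa_\vf(z'+z'')$ is supported in arities $\ge N+1$. We repeat this step. The sum of the corrections converges, because their arities increase. For the last claim, recall that $\mh_k$ is zero in degree $k-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Com}}
Only $\mh_1$ and $\mh_2$ have vectors of degree $1$. So an extension of $\vf$ is a vector $\vf+\ga$, where $\ga\in\mh_2$ has degree $1$ and
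\begin{equation}\label{MC}
\pa_\vf\ga=0,\qquad[\ga,\ga]=0 .
\end{equation}
Normalization prescribes $\ga_2$.

\emph{The second equation follows from the first.} If $\pa_\vf\ga=0$, then $[\ga,\ga]$ is a $\pa_\vf$-cocycle of degree $2$ in $\mh_3$. It vanishes by (iv) and Lemma \ref{lem:filtered}.

\emph{Uniqueness.} The difference of two normalized solutions of \eqref{MC} is a $\pa_\vf$-cocycle of degree $1$ in $\mh_2$, supported in arities $\ge3$. It vanishes by (ii) and Lemma \ref{lem:filtered}.

\emph{Existence.} Let $\vf'+\ga'$ be the Maurer--Cartan element of a quasi-isomorphism, which exists by {\bf B3}. For non-zero scalars $p,q$, there is an automorphism of $\Ger_\infty$ which multiplies each generator of arity $n$ with $k$ Lie words by $p^{n-k}q^{k-1}$. Composing with such an automorphism, we may assume that $\ga'$ is normalized and that $\vf'_2=\vf_2$.

Compare the Maurer--Cartan equations for $\vf$ and $\vf'$ in arities $3$ and $4$. They show that $\vf_3-\vf'_3$ is $\pa$-closed and that $[\vf_2,\vf_3-\vf'_3]$ is $\pa$-exact. By (i),
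\[
\vf_3-\vf'_3=[\vf_2,\xi_2]+\pa\xi_3
\]
for some vectors $\xi_2,\xi_3\in\mh_1$ of degree $0$ and arities $2,3$, with $\pa\xi_2=0$. Apply to $\vf'+\ga'$ the gauge transformation whose linear term is $(\pa+[\vf'+\ga',\cdot\,])(\xi_2+\xi_3)$. It does not change the components of arity $2$, and it turns $\vf'_3$ into $\vf_3$. So we may assume that $\vf-\vf'$ is supported in arities $\ge4$.

Now $\pa_\vf\ga'=[\vf-\vf',\ga']$ is a $\pa_\vf$-cocycle of degree $2$ in $\mh_2$, supported in arities $\ge5$. By (iii) and Lemma \ref{lem:filtered} it equals $\pa_\vf z$, where $z\in\mh_2$ is supported in arities $\ge4$. Then $\ga=\ga'-z$ is a normalized solution of \eqref{MC}.

\emph{The remaining claims.} By {\bf B2}, the extension induces an endomorphism of $\Ger$ which multiplies the two generators by non-zero scalars. So it is a quasi-isomorphism. It is a morphism of $\mathrm{Tw}$-coalgebras by Theorem \ref{thm:main}. Finally, all vectors of degree $0$ in $\mh(\Br)$ lie in $\mh_1$. Hence $\mh(\Br)$ and $\mh_1$ have the same gauge group. This group preserves normalization, and the bijection $\vf+\ga\mapsto\vf$ is equivariant. So it induces a bijection on homotopy classes. \qed

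\subsection{The proof of Proposition \ref{prop:vanish}}\label{sec:vanish}
Let $\mt_n$ be the Drinfeld--Kohno Lie algebra. It has generators $t_{ij}=t_{ji}$, $1\le i\ne j\le n$, of weight $1$. The relations are $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. We use three standard facts (see \cite{Drinfeld}, \cite{Tamarkin} and \cite[Chapter 14]{Fresse}).
\begin{itemize}
\item The elements $t_{1n},\dots,t_{n-1,n}$ freely generate a Lie ideal of $\mt_n$ with quotient $\mt_{n-1}$. In particular, in weights $\ge2$ the Lie algebra $\mt_3$ agrees with the free Lie algebra on $t_{13},t_{23}$.
\item A partially defined map of finite sets $f:I\to J$ induces a morphism $\mt_J\to\mt_I$, which sends $t_{ab}$ to $\sum_{f(i)=a,\,f(j)=b}t_{ij}$.
\item The Chevalley--Eilenberg complexes $C(n)=\bigoplus_s\bigwedge^s\mt_n$, with $\bigwedge^s$ in degree $-s$, form a dg operad. Sending the product to $1$ and the bracket to $t_{12}$ defines a quasi-isomorphism $\Ger\to C$.
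\end{itemize}
This quasi-isomorphism preserves weights, if the weight of a monomial in $\Ger$ is its number of brackets.

\emph{Reduction to exterior powers.} By \eqref{degree}, the part of $K_k$ of degree $d$ and weight $w$ has arity
\begin{equation}\label{arityK}
d+w+2-k .
\end{equation}
The part of $\mh_k(\bigwedge^s\mt)$ of degree $d$ has arity
\begin{equation}\label{arityC}
n=d+s+2-k ,
\end{equation}
and it is zero unless $n\ge k$. In weight $w$ only $s\le w$ occurs. So the complex $(\mh_k(C),\pa+[\mu,\cdot\,])$ is finite dimensional in each weight and degree, and the spectral sequences used below converge.

Filtering by arity, we see that this complex is quasi-isomorphic to $K_k$. Filtering it by $s$, we obtain the following criterion. The weight $w$ part of $H^d(K_k)$ vanishes if, for every $s$, the complex $(\mh_k(\bigwedge^s\mt),[\mu,\cdot\,])$ has no cohomology of weight $w$ in the arity \eqref{arityC}.

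\emph{Reduction to cosimplicial cohomology.} Let $M$ be one of the functors $\mt^{\otimes s}$ or $\bigwedge^s\mt$. The spaces $M(m_1+\dots+m_k)$, $m_i\ge0$, form a $k$-fold cosimplicial vector space. In the $i$-th direction, the cofaces double an index of the $i$-th group or add an unused index at either end of that group. The codegeneracies delete an index. Let $T_k(M)$ be the total complex, graded by the arity $m_1+\dots+m_k$.

The operator $[\mu,\cdot\,]$ has terms of two kinds. Terms of the first kind insert the product into an input and replace the corresponding letter of a Lie word by a bracket of two letters. Terms of the second kind multiply by a new input and bracket the new letter with one of the $k$ Lie words. When the Lie words are expanded in the tensor algebra, these terms become the inner and the outer cofaces.

This identifies $\mh_k(M)$, up to a shift of degree, with a subcomplex of $T_k(M)$, at least in arities $\ge2$. The subcomplex consists of the cochains with all $m_i\ge1$ which are Harrison cochains in each group of inputs and are graded symmetric under permutations of the groups. It is a direct summand: a projection is given by the first Eulerian idempotent in each group \cite[Sections 4.5 and 6.4]{Loday}, followed by symmetrization. For $s\ge1$ nothing is lost in arity $1$, because $\mt_1=0$.

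We now establish three statements about the differential $[\mu,\cdot\,]$.

\smallskip
{\bf A.} \emph{For $s\ge1$, the complex $\mh_k(\bigwedge^s\mt)$ has no cohomology in arities $<2s$. Its cohomology in arity $2s$ has weight $s$.}

The complex $T_k(\mt)$ is zero in arities $0$ and $1$, and it has weight $1$ in arity $2$. By the Eilenberg--Zilber theorem, $T_k(\mt^{\otimes s})$ is quasi-isomorphic to $T_k(\mt)^{\otimes s}$, compatibly with weights. Since $\bigwedge^s\mt$ is a direct summand of $\mt^{\otimes s}$, the claim follows.

\smallskip
{\bf B.} \emph{The complex $\mh_k(\mt)$ has no cohomology of weight $1$ in arities $\ge3$.}

If $n\ge3$, a linear combination of the $t_{ij}\in\mt_n$ which is killed by the deletion of each index is zero. So the normalized subcomplex of $T_k(\mt)$ vanishes in weight $1$ and arity $n$.

\smallskip
{\bf C.} \emph{The complex $\mh_2(\mt)$ has no non-zero cocycles of arity $3$ and weight $w\ge3$.}

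By symmetry, such a cocycle is determined by its component with $(m_1,m_2)=(2,1)$. This component is $\psi(t_{13},t_{23})$ for a Lie polynomial $\psi$ of degree $w$. The $(3,1)$-component of the cocycle equation is
\[
\psi(x_2,x_3)-\psi(x_1+x_2,x_3)+\psi(x_1,x_2+x_3)-\psi(x_1,x_2)=0,
\]
where the elements $x_i=t_{i4}$ generate a free Lie algebra. Thus $\psi$ is a $2$-cocycle in the cosimplicial space $L_w$, where $L_w(r)$ consists of the Lie polynomials of degree $w$ in $x_1,\dots,x_r$.

The cohomology of $L_w$ is well known (cf.\ \cite{Drinfeld}), and we recall the argument. The space $L_w$ is a direct summand of $V^{\otimes w}$, where $V(r)=\bbK\langle x_1,\dots,x_r\rangle$ is the linear span. The normalized complex of $V$ is $\bbK$ in degree $1$. So $V^{\otimes w}$ has cohomology only in degree $w$. As $w\ge3$, the cocycle $\psi$ is the coboundary of a vector of $L_w(1)=0$.

\smallskip
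It remains to go through the four cases, using \eqref{arityK} and \eqref{arityC}. The value $s=0$ occurs only in weight $0$, which is not needed in (i)--(iii).

(i) Here $w=1$, so $s=1$ and $n=3$. Apply {\bf B}.

(ii) Here $w\ge2$ and $n=s+1$. For $s\ge2$ we have $n<2s$, and for $s=1$ we have $n=2s$ and $w\ne s$. Apply {\bf A}.

(iii) Here $w\ge3$ and $n=s+2$. For $s\ge3$ we have $n<2s$, and for $s=2$ we have $n=2s$ and $w\neq s$, so {\bf A} applies. For $s=1$ apply {\bf C}.

(iv) Here $n=s+1$ and $n\ge3$. So $s\ge2$ and $n<2s$. Apply {\bf A}.

Proposition \ref{prop:vanish} is proved. \qed

\begin{thebibliography}{99}

\bibitem{notes} V.A. Dolgushev and C.L. Rogers, Notes on algebraic operads, graph complexes, and Willwacher's construction, Contemp. Math. {\bf 583} (2012) 25--145; arXiv:1202.2937.

\bibitem{DW} V. Dolgushev and T. Willwacher, Operadic twisting -- with an application to Deligne's conjecture, J. Pure Appl. Algebra {\bf 219} (2015) 1349--1428; arXiv:1207.2180.

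\bibitem{DW2} V. Dolgushev and T. Willwacher, A direct computation of the cohomology of the braces operad, arXiv:1411.1685.

\bibitem{DSV} V. Dotsenko, S. Shadrin and B. Vallette, {\it Maurer--Cartan methods in deformation theory: the twisting procedure}, Cambridge University Press, 2023; arXiv:2212.11323.

\bibitem{Drinfeld} V.G. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. {\bf 2} (1991) 829--860.

\bibitem{Fresse} B. Fresse, {\it Homotopy of operads and Grothendieck--Teichm\"uller groups, Part 2}, Mathematical Surveys and Monographs {\bf 217}, AMS, 2017.

\bibitem{KS} M. Kontsevich and Y. Soibelman, Deformations of algebras over operads and the Deligne conjecture, Math. Phys. Stud. {\bf 21}, 255--307, Kluwer, 2000.

\bibitem{LPS} G. Laplante-Anfossi, A. Petr and V. Shende, Operadic twisting as an adjunction, arXiv:2510.02229.

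\bibitem{Loday} J.-L. Loday, {\it Cyclic homology}, Grundlehren der mathematischen Wissenschaften {\bf 301}, Springer, 1992.

\bibitem{Tamarkin} D. Tamarkin, Formality of chain operad of little discs, Lett. Math. Phys. {\bf 66} (2003) 65--72.

\bibitem{grt} T. Willwacher, M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra, Invent. Math. {\bf 200} (2015) 671--760; arXiv:1009.1654.

\end{thebibliography}

\end{document}
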